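\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\dist}{\operatorname{dist}}

\title{Efficient Learners for Two Halfspaces\\ Need Superlinearly Many Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intersection of two halfspaces in dimension $d$ can be PAC learned from $O(d)$ examples if running time is no concern. For a single halfspace, linear programming achieves this in polynomial time. We show that the second halfspace makes a difference. Assuming that Learning with Errors is subexponentially hard, every polynomial-time learner for intersections of two halfspaces on $\{0,1\}^d$ needs more than $d \cdot 2^{(\log d)^{1-\nu}}$ examples, for every $\nu>0$. Unconditionally, efficient statistical query learners need the accuracy of $d^{2-o(1)}$ examples for two parallel halfspaces, and of $d^{k-o(1)}$ examples for $k$ halfspaces. The labels are noiseless and the learner may output any hypothesis. Whether two halfspaces can be learned in polynomial time from a larger polynomial number of examples remains open.

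In the cryptographic bound, one halfspace decrypts ciphertexts and errs on only one label, while the other is a Bloom filter that stores the errors. In the statistical query bound, the examples are placed next to the decision boundary in a way that low-order moments do not detect. We also show that matching Gaussian moments cannot give an exponent above $2$ for two halfspaces.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In distribution-free PAC learning~\cite{Val84}, a learner receives independent examples $(x,f(x))$, where $x$ comes from an unknown distribution and $f$ is an unknown member of a known class. It must output a hypothesis that predicts $f$ on fresh examples. When $f$ is a halfspace in $\R^d$, the statistical and computational answers agree: $\Theta(d)$ examples are necessary, and linear programming learns from that many in polynomial time~\cite{BEHW89}.

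Intersections of two halfspaces also have VC dimension $\Theta(d)$, but their computational complexity has been open since the work of Baum~\cite{Bau90} and of Blum and Rivest~\cite{BR92}. The first algorithm with running time $2^{o(d)}$ is due to Alman, Patel, and Servedio~\cite{APS26}, and Lu~\cite{Lu26} has brought the time down to $2^{O(\sqrt d)}$. The known lower bounds restrict the hypothesis, restrict the algorithm to correlational queries, or need more than two halfspaces. Tiegel~\cite{Tie24} pointed out that there was no evidence of hardness for two halfspaces once the hypothesis is unrestricted. In particular, to our knowledge, nothing ruled out the best conceivable outcome: a polynomial-time learner that uses $O(d)$ examples, just as for one halfspace.

We rule this out, under a standard cryptographic assumption.

\begin{definition}\label{def:learner}
An \emph{intersection of $k$ halfspaces} is a function $f$ with $f(x)=1$ if $\ip{w_i}{x}\ge\theta_i$ for all $i\in[k]$, and $f(x)=-1$ otherwise. A \emph{slab} is an intersection of two halfspaces with $w_2=-w_1$. A \emph{learner} for a class is an algorithm that, for every $f$ in the class and every distribution of $x$, outputs with probability at least $2/3$ a hypothesis $h$ with $\Pr[h(x)\ne f(x)]\le 1/4$. The hypothesis may have any form. A bound on the learner's running time also applies to evaluating $h$.
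\end{definition}

\begin{theorem}\label{thm:lwe}
Assume that LWE is subexponentially hard (Assumption~\ref{ass:lwe}), and let $\nu\in(0,1)$. No learner for intersections of two halfspaces on $\{0,1\}^d$ runs in time $2^{(\log d)^{1+\nu/2}}$ and uses at most $d\cdot 2^{(\log d)^{1-\nu}}$ examples. This holds even if the weights and thresholds are integers of magnitude $d^{O(1)}$.
\end{theorem}

The gap in Theorem~\ref{thm:lwe} exceeds every power of $\log d$. For statistical query (SQ) algorithms~\cite{Kea98} we prove a polynomial gap with no assumption. The oracle $\VSTAT(m)$ of~\cite{FGRVX17} estimates expectations to the accuracy that $m$ examples would give, so $m$ plays the role of the sample size.

\begin{theorem}\label{thm:sq}
Fix $\nu\in(0,1)$ and an integer $k\ge2$.
\begin{enumerate}
\item Every SQ learner for slabs in $\R^d$ that uses $\VSTAT(d^{2-\nu})$ makes $2^{d^{\Omega(1)}}$ queries.
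\item Every SQ learner for intersections of $k$ halfspaces in $\R^d$ that uses $\VSTAT(d^{k-\nu})$ makes $2^{d^{\Omega(1)}}$ queries.
\end{enumerate}
\end{theorem}

The quadratic bound extends to all polynomial-time algorithms under a second, less established, assumption.

\begin{theorem}\label{thm:planted}
Assume that the noisy planted Boolean vector problem is hard (Assumption~\ref{ass:planted}), and let $\nu\in(0,1)$. No polynomial-time learner for slabs in $\R^d$ uses at most $d^{2-\nu}$ examples.
\end{theorem}

The exponents in Theorems~\ref{thm:sq} and~\ref{thm:planted} are optimal for the instances we use, since linear programming learns those instances from $O(d^2)$ and $O(d^k)$ examples (Section~\ref{sec:tight}). None of our theorems gives a superpolynomial lower bound on time when the learner may draw an arbitrary polynomial number of examples. That question is still open.

We next outline the proofs (Section~\ref{sec:overview}), state a consequence for Occam algorithms (Section~\ref{sec:intro-apps}), and discuss earlier work (Section~\ref{sec:related}) and open questions (Section~\ref{sec:open}).

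\subsection{Technical Overview}\label{sec:overview}

\subsubsection{From learning to testing}

We use the framework of Daniely, Linial, and Shalev-Shwartz~\cite{DLS13, DLS14}. Given $M$ labeled points, run the learner on the uniform distribution over them. If it draws at most $M/10$ examples, it can fit the whole set when the labels come from its class, but not when the labels are random. So we need to produce $M\gg d$ points whose labels come from two halfspaces and yet look random.

The target function is allowed to depend on the entire set of $M$ points. We use this freedom to store information about individual examples in its weights.

\subsubsection{One halfspace decrypts, the other memorizes}

Take Regev encryptions~\cite{Reg09} of random bits, labeled by their plaintexts. Under LWE the labels look independent of the ciphertexts. Decryption asks whether a certain linear function $S$ of the ciphertext is close to an integer. If the secret key lies in $\{0,1\}^n$, then $S$ is within about $R$ of its mean except with probability $\delta\approx e^{-2R^2/n}$. In that window a polynomial of degree $O(R)$ decrypts correctly. This polynomial is a halfspace in dimension $N=n^{O(R)}$, as in the known hardness results for noisy halfspaces~\cite{DKMR22, Tie23}.

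The halfspace errs on roughly $\delta M$ points, and a learner for noiseless data promises nothing once it sees such an error. However, we can arrange that every error is a false positive. It is then enough to find a second halfspace that rejects these points and accepts all the positive ones.

A Bloom filter~\cite{Blo70} does this, because its membership test is a conjunction and hence a halfspace. We attach random hash values to each example, and let the second halfspace test membership in the set of errors. The reduction does not know which examples are errors, and it does not need to: the hash values are independent of everything else, and only the target depends on the error set. The filter takes about $\delta M$ coordinates, up to a logarithmic factor. With $M\approx N/\delta$ the dimension stays at $d=2N$, which gives a gap of about $1/\delta$.

\subsubsection{Examples next to the boundary}

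For Theorem~\ref{thm:sq}, we hide a direction $w$ in a Gaussian vector, following Diakonikolas, Kane, and Stewart~\cite{DKS17}. After averaging over the directions orthogonal to $w$, the distribution is described by the law of the single variable $\ip{w}{x}$. If this law matches the first $j-1$ Gaussian moments, then detecting $w$ takes the accuracy of about $d^{j/2}$ examples.

For a slab, the two labels cannot even have the same second moment, because a quadratic separates them. But the difference can be tiny. Let $\ip{w}{x}\approx\pm(1-\varepsilon)$ on positive examples and $\ip{w}{x}\approx\pm(1+\varepsilon)$ on negative ones. Both laws are close to the uniform distribution on $\{-1,1\}$, which matches three Gaussian moments. For $\varepsilon=1/d$, the first discrepancy that matters has order four, and this gives the exponent $2$. For $k$ halfspaces we replace $\{-1,1\}$ by the $2k$ nodes of a Gaussian quadrature.

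\subsection{Applications}\label{sec:intro-apps}

\paragraph{Finding Short Consistent Hypotheses.}
An intersection of two halfspaces with polynomially bounded weights can be written in $O(d\log d)$ bits. Theorem~\ref{thm:lwe} implies that an efficient algorithm cannot come close to this length, whatever representation it chooses.

\begin{corollary}\label{cor:occam}
Suppose that Assumption~\ref{ass:lwe} holds, and let $\nu\in(0,1)$. No polynomial-time algorithm can take an arbitrary sample labeled by an intersection of two halfspaces on $\{0,1\}^d$ and return a consistent Boolean circuit described by at most $d\cdot2^{(\log d)^{1-\nu}}$ bits. This holds even for polynomially bounded weights.
\end{corollary}

\subsection{Related Work}\label{sec:related}

\paragraph{Algorithms for Two Halfspaces.}
Lu~\cite{Lu26} gives a learner with $2^{O(A)}$ examples and time $2^{O(A+d/A)}$ for every $A$ between $\log(2d)$ and $\sqrt d$. When the examples have margin $\gamma$, Klivans and Servedio~\cite{KS08} learn in time quasi-polynomial in $1/\gamma$. Diakonikolas, Ma, Ren, and Tzamos~\cite{DMRT25} achieve polynomial time if, in addition, the relevant plane is independent of its orthogonal complement.

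\paragraph{Lower Bounds for Restricted Learners.}
Learning two halfspaces is NP-hard if the hypothesis must be an intersection of two halfspaces~\cite{BR92}, or any function of constantly many~\cite{KS11}. Polynomial threshold functions need linear degree to represent the class~\cite{She13}. Correlational statistical queries need complexity $d^{\Omega(\log(1/\gamma))}$~\cite{DMRT25}, but the same paper learns the hard instances in polynomial time by other means.

\paragraph{Lower Bounds for More Halfspaces.}
Klivans and Sherstov~\cite{KSh09} used ciphertexts of lattice cryptosystems as examples to prove hardness for $d^{\Omega(1)}$ halfspaces. Daniely and Vardi~\cite{DV21} proved hardness for $\omega(1)$ halfspaces from local pseudorandom generators, along with a time bound $d^{\Omega(k)}$ for constant $k$. Tiegel~\cite{Tie24} proved an SQ lower bound of $d^{\Omega(k)}$ by writing a labeled ``parallel pancakes'' distribution as an intersection of quadratic threshold functions. These statements leave the constant in the exponent unspecified, and so give no superlinear bound at $k=2$.

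The second part of Theorem~\ref{thm:sq} uses Tiegel's quadratic representation and the quadrature construction of~\cite{DKS17}. Our change is to put both labels next to the same nodes, which gives the exponent $k$.

\paragraph{Noisy Halfspaces.}
Daniely~\cite{Dan16} approximated a periodic function by a polynomial on a typical window to prove hardness of agnostic learning. Diakonikolas, Kane, Manurangsi, and Ren~\cite{DKMR22} and Tiegel~\cite{Tie23} obtained such results from LWE. Lemma~\ref{lem:decrypt} is a version of their argument. The new step in Theorem~\ref{thm:lwe} is the removal of the noise by a second halfspace.

\paragraph{Gaps Between Statistical and Computational Sample Complexity.}
Decatur, Goldreich, and Ron~\cite{DGR99} and Servedio~\cite{Ser00} built concept classes with such gaps from cryptographic primitives. Daniely, Linial, and Shalev-Shwartz~\cite{DLS13} found one for the agnostic learning of halfspaces over sparse vectors.

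\subsection{Open Questions}\label{sec:open}

\begin{itemize}
\item Does LWE, or another standard assumption, imply that efficient learners for two halfspaces need $d^{1+c}$ examples for a constant $c>0$?
\item Can two halfspaces be learned in polynomial time from $\widetilde O(d^2)$ examples? Proposition~\ref{prop:four} shows that the method of Theorem~\ref{thm:sq} cannot exclude this.
\end{itemize}

\paragraph{Paper Roadmap.}
Section~\ref{sec:prelims} states our assumptions and the reduction from testing to learning. Sections~\ref{sec:bloom} and~\ref{sec:decrypt} construct the two halfspaces for Theorem~\ref{thm:lwe}. Section~\ref{sec:quadrature} analyzes the distributions for Theorem~\ref{thm:sq}. Section~\ref{sec:main} proves the three main theorems, Section~\ref{sec:tight} treats tightness, and Section~\ref{sec:apps} proves Corollary~\ref{cor:occam}.

\section{Preliminaries}\label{sec:prelims}

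We write $\log$ for the base-$2$ logarithm and identify $\Z_q$ with $\{0,\dots,q-1\}$. Inner products are always computed over the reals. A resource bound on an algorithm is meant to hold for all sufficiently large values of the dimension. The \emph{advantage} of a test is the difference between its acceptance probabilities on two distributions. In Theorem~\ref{thm:planted} and Assumption~\ref{ass:planted}, algorithms take real inputs.

\subsection{Learners as Tests}

\begin{lemma}[Following~\cite{DLS13, DLS14}]\label{lem:test}
Suppose that a class has a learner with $m$ examples and running time $T$, and let $M\ge10m$. Then there is a test, running in time $\mathrm{poly}(M,T,d)$, that takes $(x_1,y_1),\dots,(x_M,y_M)$ and behaves as follows.
\begin{enumerate}
\item If $y_t=f(x_t)$ for all $t$ and some $f$ in the class, it accepts with probability at least $2/3$.
\item If the $y_t$ are independent uniform signs, independent of the $x_t$, it accepts with probability at most $e^{-M/20}$.
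\end{enumerate}
\end{lemma}

\begin{proof}
Draw $m$ indices independently and uniformly from $[M]$, and give the corresponding examples to the learner. Accept if it respects its time bound and returns a hypothesis that errs on at most $M/4$ of the $M$ examples. The first claim is the learner's guarantee for the uniform distribution on $x_1,\dots,x_M$.

For the second claim, condition on the points, the indices, the labels at those indices, and the learner's coins. This fixes the hypothesis. At least $0.9M$ indices were not drawn, and the hypothesis errs on each of them independently with probability $1/2$. To accept, the error rate on these indices must be at most $5/18$. By Hoeffding's inequality, this has probability at most $\exp(-2(2/9)^2\cdot0.9M)\le e^{-M/20}$.
\end{proof}

\subsection{Hardness Assumptions}

An \emph{LWE sample} with secret $s$, modulus $q$, and error distribution $\chi$ is a pair $(a,b)$, where $a\in\Z_q^n$ is uniform, $e\sim\chi$, and $b=\ip{a}{s}+e \bmod q$.

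\begin{assumption}[Subexponential LWE with binary secrets]\label{ass:lwe}
There are an efficiently computable modulus $5\le q(n)\le n^{O(1)}$ and distributions $\chi_n$ on $\Z$ with $\Pr_{e\sim\chi_n}[|e|\ge q/8]\le2^{-n}$ such that the following holds for every $\beta<1$. No algorithm running in time $2^{n^\beta}$ achieves advantage $1/3$, for all large $n$, in distinguishing
\begin{itemize}
\item independent LWE samples with a common uniform secret $s\in\{0,1\}^n$, from
\item independent uniform elements of $\Z_q^{n+1}$.
\end{itemize}
\end{assumption}

A typical choice is $q\approx n^2$ with $\chi_n$ a discrete Gaussian of width $q/n$. Binary secrets are a standard variant of Regev's problem~\cite{Reg09}. The known reductions from uniform secrets lose a factor $O(\log q)$ in the dimension~\cite{BLPRS13, Mic18}, and the fastest known attack takes time $2^{O(n/\log\log n)}$~\cite{KF15}.

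For a unit vector $w\in\R^n$ and a distribution $A$ on $\R$, let $A^w$ be the law of $Sw+g$. Here $S\sim A$, and $g$ is an independent standard Gaussian vector in $w^\perp$. We write $\gamma_n$ for the standard Gaussian measure on $\R^n$.

\begin{assumption}[Noisy planted Boolean vector]\label{ass:planted}
Let $A$ be uniform on $\{t:1-n^{-2}\le|t|\le1+n^{-2}\}$, and let $w$ be a uniformly random unit vector. For every $\nu\in(0,1)$, no polynomial-time algorithm achieves advantage $1/3$, for all large $n$, in distinguishing $\lfloor n^{2-\nu}\rfloor$ samples of $A^w$ from as many samples of $\gamma_n$.
\end{assumption}

Low-degree lower bounds support the threshold $n^2$~\cite{MW21, DDW21}. Some noise is necessary, since lattice reduction solves the problem when the noise is exponentially small~\cite{ZSWB22, DK22}.

\subsection{Statistical Queries}

A \emph{query} is a function $\phi(x,y)$ with values in $[0,1]$. If $p$ is its expectation under the distribution of labeled examples, then a number $a$ is a \emph{valid answer} for $\VSTAT(m)$ when
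\[
|a-p|\le\max\left\{\frac1m,\sqrt{\frac{p(1-p)}{m}}\right\}.
\]
An SQ learner accesses the distribution only through adaptively chosen queries. It must meet the guarantee of Definition~\ref{def:learner} for every way of giving valid answers.

\subsection{Hermite Polynomials}

Let $h_0=1,h_1,h_2,\dots$ be the orthonormal polynomials for $\gamma_1$. We use three classical facts (see, e.g.,~\cite{Sze75, OD14}).
\begin{enumerate}
\item For unit vectors $w,w'$ and $x\sim\gamma_n$, the expectation of $h_i(\ip{w}{x})h_j(\ip{w'}{x})$ is $\ip{w}{w'}^j$ if $i=j$, and $0$ otherwise.
\item (Mehler's formula.) For every real $t$, we have $\sum_{j\ge0}2^{-j}h_j(t)^2=\frac{2}{\sqrt3}e^{t^2/3}$.
\item (Gaussian quadrature.) For every $J\ge1$, there is a probability distribution on $J$ nodes $t_1<\dots<t_J$ under which $h_1,\dots,h_{2J-1}$ all have mean zero. For $J=2$ it is uniform on $\{-1,1\}$.
\end{enumerate}

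\section{Memorizing One-Sided Errors}\label{sec:bloom}

We first show that a second halfspace can correct a small set of false positives. It uses extra coordinates that are generated without looking at the data.

A \emph{$(K,H)$-tag} is a random vector in $\{0,1\}^{2KH}$ made of $H$ independent blocks of length $2K$. Each block has a single $1$, in a uniformly random position.

\begin{lemma}\label{lem:bloom}
Let $x_1,\dots,x_M\in\{0,1\}^N$ have labels $y_1,\dots,y_M\in\bits$. Suppose that $u\in\R^N$ satisfies $\ip{u}{x_t}\ge0$ whenever $y_t=1$, and that the set
\[
F=\{t: y_t=-1 \text{ and } \ip{u}{x_t}\ge0\}
\]
has at most $K$ elements. Let $\psi_1,\dots,\psi_M$ be independent $(K,H)$-tags. With probability at least $1-M2^{-H}$, there is a vector $v\in\{0,1\}^{2KH}$ such that for all $t$,
\[
y_t=1\quad\Longleftrightarrow\quad \ip{u}{x_t}\ge0\ \text{ and }\ \ip{v}{\psi_t}\le H-1.
\]
\end{lemma}

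\begin{proof}
Let $v$ be the coordinatewise OR of the tags $\psi_t$ with $t\in F$. Then $\ip{v}{\psi_t}=H$ for every $t\in F$, so the second inequality fails on $F$. The first inequality fails on all other negative examples, by the definition of $F$.

Now let $y_t=1$. The first inequality holds by hypothesis. Since $t\notin F$, the tag $\psi_t$ is independent of $v$. Each block of $v$ has at most $K$ ones among its $2K$ positions, so $\Pr[\ip{v}{\psi_t}=H]\le2^{-H}$. A union bound over $t$ finishes the proof.
\end{proof}

\section{A Halfspace That Decrypts}\label{sec:decrypt}

For a secret $s\in\{0,1\}^n$ and $z=(a,b)\in\Z_q^{n+1}$, define the real numbers
\[
S(z)=\frac{\ip{a}{s}-b}{q},\qquad \mu=\E_{a\in\Z_q^n}\left[\frac{\ip{a}{s}}{q}\right].
\]
Call $z$ \emph{$R$-typical} if $|\ip{a}{s}/q-\mu|<R$. The quantity $\ip{a}{s}/q$ is a sum of $n$ independent terms in $[0,1]$ when $a$ is uniform. So Hoeffding's inequality gives
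\begin{equation}\label{eq:typical}
\Pr[z\text{ is not $R$-typical}]\le2e^{-2R^2/n}.
\end{equation}

\begin{lemma}\label{lem:decrypt}
Let $1\le R\le n$ be an integer, and put
\[
r=4R+4,\qquad N=\lceil r\log q\rceil\binom{n+1+r}{r}.
\]
There is a map $\Phi:\Z_q^{n+1}\to\{0,1\}^N$, computable in time $\mathrm{poly}(N)$, with the following property. For every $s\in\{0,1\}^n$ there is a vector $u\in\Z^N$ with $\|u\|_\infty\le(nq)^{O(r)}$ such that:
\begin{enumerate}
\item if $\dist(S(z),\Z)<1/4$, then $\ip{u}{\Phi(z)}>0$;
\item if $\dist(S(z),\Z)>1/4$ and $z$ is $R$-typical, then $\ip{u}{\Phi(z)}<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\binom{n+1+r}{r}$ monomials of degree at most $r$ in the coordinates of $z$. Each takes an integer value in $[0,q^r)$. Let $\Phi(z)$ list the binary expansions of all these values, using $\lceil r\log q\rceil$ bits for each. Every polynomial of degree at most $r$ in $z$ is then a linear function of $\Phi(z)$.

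Put $c=\lfloor\mu\rfloor$, and consider the polynomial
\[
P(z)=\prod_{j=c-R-1}^{c+R}16q^2\left(S(z)-j-\tfrac14\right)\left(S(z)-j-\tfrac34\right).
\]
It is a product of $r$ affine forms in $z$. Each form has integer coefficients whose absolute values sum to $O(nq)$. Hence $P(z)=\ip{u}{\Phi(z)}$ for an integer vector $u$ with entries of magnitude at most $(nq)^{O(r)}$.

The factor indexed by $j$ is negative when $S(z)\in(j+\frac14,j+\frac34)$, and positive outside the closure of that interval. If $\dist(S(z),\Z)<1/4$, then every factor is positive. This proves the first claim.

If $\dist(S(z),\Z)>1/4$, then $S(z)$ lies in the open interval with index $j=\lfloor S(z)\rfloor$. If $z$ is also $R$-typical, then $0\le b/q<1$ gives
\[
c-R-1<S(z)<c+R+1.
\]
So this index occurs in the product. Exactly one factor is negative and the others are positive, which proves the second claim.
\end{proof}

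\section{Correlation Bounds for Perturbed Quadratures}\label{sec:quadrature}

Fix an even integer $J\ge2$. In this section, $C$ denotes a constant that depends only on $J$ and may change from line to line, and $n$ is sufficiently large. Let $t_1<\dots<t_J$ be the quadrature nodes, and put
\[
\Lambda=[t_1,t_2]\cup[t_3,t_4]\cup\dots\cup[t_{J-1},t_J],\qquad \varepsilon=n^{-J/2}.
\]
For $y\in\bits$, let $A_y$ be the law of
\[
t_I+(-1)^{I+1}y\,\varepsilon U,
\]
where $t_I$ is drawn from the quadrature distribution and $U$ is independent and uniform on $[1,2]$. Thus $A_1$ is supported inside $\Lambda$ and $A_{-1}$ is supported outside it. Both stay at distance at least $\varepsilon$ from the nodes.

For a unit vector $w$, define a distribution $P_w$ on $\R^n\times\bits$ by choosing $y$ uniformly and then $x\sim A_y^w$. Its labels are noiseless: $y=1$ exactly when $\ip{w}{x}\in\Lambda$. Let $P_0$ be the distribution in which $x\sim\gamma_n$ and $y$ is an independent uniform sign. If $a_y$ is the density of $A_y$ with respect to $\gamma_1$, then the density of $P_w$ with respect to $P_0$ is
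\[
L_w(x,y)=a_y(\ip{w}{x}).
\]

\begin{lemma}\label{lem:corr}
Let $w,w'$ be unit vectors with $|\ip{w}{w'}|\le\rho\le1/2$. Then
\[
\E_{P_0}\big[(L_w-1)^2\big]\le\frac{C}{\varepsilon},\qquad
\Big|\E_{P_0}\big[(L_w-1)(L_{w'}-1)\big]\Big|\le C\left(\varepsilon^2+\rho^{2J}\right).
\]
\end{lemma}

\begin{proof}
It suffices to prove both bounds conditioned on $y$. The distribution $A_y$ is supported in $[-C,C]$ and has Lebesgue density at most $1/\varepsilon$. So $a_y\le C/\varepsilon$. Since $a_y$ has mean $1$ under $\gamma_1$, the first bound follows.

Expand $a_y=1+\sum_{j\ge1}\alpha_jh_j$ in $L^2(\gamma_1)$, where $\alpha_j=\E_{A_y}[h_j]$. The conditional correlation equals $\sum_{j\ge1}\alpha_j^2\ip{w}{w'}^j$.

For $1\le j\le2J-1$, the polynomial $h_j$ has mean zero under the quadrature distribution. We obtain $A_y$ from that distribution by moving each point at most $2\varepsilon$, so $|\alpha_j|\le C\varepsilon$. These terms contribute at most $C\varepsilon^2$.

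For $j\ge2J$ we have $\rho^j\le(2\rho)^{2J}2^{-j}$. By Jensen's inequality and Mehler's formula, these terms contribute at most
\[
(2\rho)^{2J}\sum_{j\ge0}2^{-j}\alpha_j^2
\le(2\rho)^{2J}\E_{t\sim A_y}\Big[\sum_{j\ge0}2^{-j}h_j(t)^2\Big]\le C\rho^{2J}.\qedhere
\]
\end{proof}

The passage from correlation bounds to query bounds is due to Feldman et al.~\cite{FGRVX17}. We include the argument in the form that we need.

\begin{lemma}\label{lem:query}
Let $W$ be a finite set of unit vectors. Suppose that $\E_{P_0}[(L_w-1)^2]\le B$ for all $w\in W$, and that $|\E_{P_0}[(L_w-1)(L_{w'}-1)]|\le\Gamma$ for all distinct $w,w'\in W$. Let $m\le1/(4\Gamma)$. Then for every query $\phi$, the number $\E_{P_0}[\phi]$ is a valid $\VSTAT(m)$ answer under $P_w$ for all but at most $2B/\Gamma$ vectors $w\in W$.
\end{lemma}

\begin{proof}
Write $p_0$ and $p_w$ for the expectations of $\phi$ under $P_0$ and $P_w$, and put $V(p)=p(1-p)$. Suppose that $p_0$ is not valid for $w$, and let $\Delta=|p_w-p_0|$. Then $\Delta>1/m$ and $V(p_w)<m\Delta^2$. The function $V$ is $1$-Lipschitz on $[0,1]$, so $V(p_0)\le V(p_w)+\Delta<2m\Delta^2$. That is,
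\begin{equation}\label{eq:deviation}
|p_w-p_0|>\sqrt{V(p_0)/(2m)}.
\end{equation}

Let $T$ be a set of such vectors on which $p_w-p_0$ has a common sign, and suppose that $|T|\ge B/\Gamma$. The variance of $\phi$ under $P_0$ is at most $V(p_0)$. By Cauchy--Schwarz,
\begin{align*}
\sum_{w\in T}|p_w-p_0|
&=\bigg|\E_{P_0}\Big[(\phi-p_0)\sum_{w\in T}(L_w-1)\Big]\bigg|\\
&\le\sqrt{V(p_0)}\,\sqrt{|T|B+|T|^2\Gamma}
\le|T|\sqrt{2\Gamma V(p_0)}.
\end{align*}
Since $2\Gamma\le1/(2m)$, this contradicts~\eqref{eq:deviation}. So each of the two signs accounts for fewer than $B/\Gamma$ vectors.
\end{proof}

\begin{theorem}\label{thm:pancakes}
Fix $\nu\in(0,1)$ and put $\theta=\nu/(4J)$. Consider an SQ algorithm that makes at most $Q$ queries to $\VSTAT(n^{J-\nu})$. Suppose that for every unit vector $w$, and every way of giving valid answers under $P_w$, it outputs with probability at least $2/3$ a hypothesis with error at most $1/4$. Then $Q\ge\exp(n^\theta)$.
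\end{theorem}

\begin{proof}
Put $m=n^{J-\nu}$ and $\rho=n^{\theta-1/2}$. Two independent uniform vectors in $\{\pm n^{-1/2}\}^n$ have inner product larger than $\rho$ in absolute value with probability at most $2\exp(-n^{2\theta}/2)$. By a union bound, there is a set $W$ of $\lfloor\exp(n^{2\theta}/4)\rfloor$ unit vectors whose pairwise inner products are at most $\rho$ in absolute value.

We have $\varepsilon^2\le\rho^{2J}$. So by Lemma~\ref{lem:corr}, the set $W$ meets the hypotheses of Lemma~\ref{lem:query} with
\[
B=Cn^{J/2},\qquad\Gamma=Cn^{\nu/2-J}.
\]
In particular, $m\le1/(4\Gamma)$ for large $n$.

Under $P_w$, let the oracle return $\E_{P_0}[\phi]$ whenever this is valid, and the true expectation otherwise. Fix the algorithm's coins, and simulate it with every query answered according to $P_0$. This produces at most $Q$ queries and a hypothesis $h$; if the simulation does not produce one, take $h$ to be constant. Add one more query, the indicator that $h(x)\ne y$. Its expectation under $P_0$ is $1/2$.

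By Lemma~\ref{lem:query}, all of these answers are valid for all but $2(Q+1)B/\Gamma$ vectors $w\in W$. For every other $w$, the real execution coincides with the simulation, and $h$ has error at least $1/2-m^{-1/2}>1/4$. Averaging over the coins and over $w\in W$ gives
\[
\frac23\le\frac{2(Q+1)B}{\Gamma|W|}.
\]
Since $B/\Gamma$ is polynomial in $n$, the theorem follows.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\subsection{The Lower Bound from LWE}

\begin{proof}[Proof of Theorem~\ref{thm:lwe}]
Suppose that such a learner exists. We use it to violate Assumption~\ref{ass:lwe}.

\paragraph{Parameters.}
Let $n$ be large and put $R=\lceil n^{1-\nu/2}\rceil$. Take $r$, $N$, and $\Phi$ from Lemma~\ref{lem:decrypt}, and set
\[
d=2N,\qquad K=\left\lfloor\frac{N}{2n}\right\rfloor,\qquad
M=\left\lfloor\frac{Ke^{2R^2/n}}{40}\right\rfloor.
\]
From $(n/r)^r\le\binom{n+1+r}{r}\le(n+2)^r$, we see that both $\log d$ and $\log M$ are $\Theta(n^{1-\nu/2}\log n)$. Here and below, implied constants may depend on $\nu$ and on the exponent in $q\le n^{O(1)}$. This estimate has three consequences. First, $M2^{-n}\to0$. Second, $(nq)^{O(r)}=d^{O(1)}$. Third, $(\log d)^{1-\nu}=o(n^{1-\nu})$.

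Since $R^2/n\ge n^{1-\nu}$, the third consequence gives
\[
M\ge\frac{d\,e^{2n^{1-\nu}}}{400n}\ge10\,d\cdot2^{(\log d)^{1-\nu}}.
\]
So Lemma~\ref{lem:test} applies to $M$ examples.

\paragraph{The reduction.}
Given samples $(a_t,b_t)$ for $t\in[M]$, choose independent uniform signs $y_t$ and independent $(K,n)$-tags $\psi_t$. Put
\[
z_t=\begin{cases}
(a_t,\ b_t)&\text{if }y_t=1,\\
(a_t,\ b_t+\lfloor q/2\rfloor\bmod q)&\text{if }y_t=-1.
\end{cases}
\]
Let $x_t\in\{0,1\}^d$ be the concatenation of $\Phi(z_t)$ and $\psi_t$, padded with zeros. There is room for this because $2Kn\le N$. Run the test of Lemma~\ref{lem:test} on the examples $(x_t,y_t)$.

\paragraph{Uniform samples.}
In this case $z_t$ is uniform for either value of $y_t$. The labels are therefore independent of the points, and the test accepts with probability $o(1)$.

\paragraph{LWE samples.}
Condition on the secret $s$, and let $u$ be the vector from Lemma~\ref{lem:decrypt}. With probability $1-o(1)$, every error $e_t$ satisfies $|e_t|<q/8$. In that event:
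\begin{itemize}
\item if $y_t=1$, then $\dist(S(z_t),\Z)<1/8$;
\item if $y_t=-1$, then $\dist(S(z_t),\Z)>\lfloor q/2\rfloor/q-1/8\ge2/5-1/8>1/4$.
\end{itemize}
By Lemma~\ref{lem:decrypt}, the inequality $\ip{u}{\Phi(z_t)}\ge0$ then holds for every positive example, and it fails for every $R$-typical negative example.

By~\eqref{eq:typical}, the expected number of examples that are not $R$-typical is at most $2Me^{-2R^2/n}\le K/20$. By Markov's inequality, there are at most $K$ of them with probability at least $19/20$.

The tags are independent of the $z_t$ and $y_t$, so we may apply Lemma~\ref{lem:bloom} with $H=n$. Altogether, with probability at least $19/20-o(1)$, the examples $(x_t,y_t)$ are labeled by an intersection of two halfspaces. Its weights and thresholds are integers of magnitude $d^{O(1)}$. The test thus accepts with probability at least $\frac23\cdot\frac{19}{20}-o(1)>0.6$.

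\paragraph{Running time.}
The advantage exceeds $1/3$ for all large $n$. The logarithm of the total running time is
\[
O\big(\log M+(\log d)^{1+\nu/2}\big)=O\big(n^{1-\nu^2/4}\log^2n\big).
\]
This contradicts Assumption~\ref{ass:lwe} with $\beta=1-\nu^2/8$.
\end{proof}

\subsection{The Statistical Query Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
For the first part, take $J=2$ and $n=d$. Then $\Lambda=[-1,1]$, so $P_w$ is labeled by the slab $|\ip{w}{x}|\le1$. The claim is Theorem~\ref{thm:pancakes}.

For the second part, take $J=2k$, and let $n$ be the largest integer with $n(n+3)/2\le d$. For large $d$ we have $d\le n^2$. Let $\varphi(x)\in\R^d$ list the monomials of degree one and two in $x\in\R^n$, padded with zeros. For $j\in[k]$, the quantity
\begin{equation}\label{eq:quadratics}
\big(\ip{w}{x}-t_{2j-1}\big)\big(\ip{w}{x}-t_{2j}\big)
\end{equation}
is an affine function of $\varphi(x)$. On the support of $P_w$, all $k$ of these quantities are nonnegative exactly when $y=-1$. So the pair $(\varphi(x),-y)$ is labeled by an intersection of $k$ halfspaces.

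A query about $(\varphi(x),-y)$ is also a query about $(x,y)$. A hypothesis $h$ for the former gives the hypothesis $-h\circ\varphi$ for the latter, with the same error. Finally, $d^{k-\nu}\le n^{J-\nu}$, so valid answers for $\VSTAT(n^{J-\nu})$ are valid for $\VSTAT(d^{k-\nu})$. Theorem~\ref{thm:pancakes} completes the proof.
\end{proof}

\subsection{The Lower Bound from Planted Boolean Vectors}

\begin{proof}[Proof of Theorem~\ref{thm:planted}]
Suppose that such a learner exists. Put $n=d$, $\sigma=n^{-2}$, and $M=\lfloor n^{2-\nu/2}\rfloor$. Given samples $g_1,\dots,g_M$, choose independent uniform signs $y_t$ and set
\[
x_t=(1-2y_t\sigma)\,g_t.
\]
Since $M\ge10n^{2-\nu}$ for large $n$, we may run the test of Lemma~\ref{lem:test} on these examples.

Suppose first that $g_t\sim A^w$, so that $1-\sigma\le|\ip{w}{g_t}|\le1+\sigma$. We have
\[
(1-2\sigma)(1+\sigma)<1<(1+2\sigma)(1-\sigma).
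\]
Hence $y_t=1$ exactly when $|\ip{w}{x_t}|\le1$, and the test accepts with probability at least $2/3$.

Suppose instead that $g_t\sim\gamma_n$. Given $y_t$, the point $x_t$ is a standard Gaussian scaled by $\lambda=1\pm2\sigma$. Its Kullback--Leibler divergence from $\gamma_n$ is
\[
\frac n2\left(\lambda^2-1-2\ln\lambda\right)=O(n\sigma^2).
\]
Summed over all $M$ examples, this is $O(1/n)$. By Pinsker's inequality, the input to the test is within total variation distance $o(1)$ of one whose labels are independent of the points. So the test accepts with probability $o(1)$. This contradicts Assumption~\ref{ass:planted}.
\end{proof}

\section{On the Tightness of Our Bounds}\label{sec:tight}

We begin with the standard linearization argument, which matches the exponents in Theorems~\ref{thm:sq} and~\ref{thm:planted}.

\begin{proposition}\label{prop:linearize}
Fix $k$. Consider an intersection of $k$ halfspaces in $\R^d$, and a distribution under which, almost surely, an example lies on none of the $k$ hyperplanes and violates at most one of the $k$ inequalities. Linear programming learns every such instance from $O(d^k)$ examples.
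\end{proposition}

\begin{proof}
The label is the sign of the product of the $k$ affine forms. It is therefore a halfspace in the $\binom{d+k}{k}$ monomials of degree at most $k$. Any halfspace in these monomials that is consistent with $O(d^k)$ examples has small error with high probability~\cite{BEHW89}.
\end{proof}

The proposition applies to the slabs used above. It also applies to the instances with $k$ halfspaces, because at most one of the quantities~\eqref{eq:quadratics} is negative.

It is natural to ask whether two halfspaces that are not parallel would let us match four Gaussian moments, and so raise the exponent above $2$. They do not, even approximately. Diakonikolas et al.~\cite{DMRT25} prove a related obstruction for three moments, with an error that depends on the margin. As in their work, the proof uses polynomials that are nonnegative on one class.

\begin{proposition}\label{prop:four}
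There is an absolute constant $c>0$ with the following property. Let $a_1,a_2$ be unit vectors, and let
\[
\mathcal W=\{x\in\R^n:\ip{a_1}{x}+\mu_1\ge0\ \text{ and }\ \ip{a_2}{x}+\mu_2\ge0\}.
\]
Let $D_+$ be a distribution on $\mathcal W$, and let $D_-$ be a distribution on its complement, both with finite fourth moments. Then there are a unit vector $v$, an order $j\le4$, and $D\in\{D_+,D_-\}$ such that $\E_D[\ip{v}{x}^j]$ differs from the $j$-th moment of $\gamma_1$ by more than $c$.
\end{proposition}

\begin{proof}
Suppose that all of these moments agree to within a small constant $c$. We show in turn that each hyperplane is at distance at least about $1$ from the origin, that $\mathcal W$ is nearly a slab of width $2$, and that such a region is too narrow for the fourth moment.

The polynomial $(\ip{a_i}{x}+\mu_i)(\ip{a_i}{x}-1)^2$ is nonnegative on $\mathcal W$. Its expectation under $D_+$ is $\mu_i(2\pm3c)-2\pm4c$. Hence $\mu_i\ge1-4c$.

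Put $b_i=a_i/\mu_i$, so that $\|b_i\|_2\le1+O(c)$, and let $p_i=1+\ip{b_i}{x}$. Consider
\[
G=(p_1-p_2)^2-4(p_1+p_2)+4=(p_2-p_1-2)^2-8p_1.
\]
The second expression shows that $G\ge0$ when $p_1<0$. By symmetry, $G\ge0$ when $p_2<0$ as well. Therefore
\[
0\le\E_{D_-}[G]\le\|b_1-b_2\|_2^2-4+O(c).
\]
The triangle inequality now gives $\|b_1\|_2\ge1-O(c)$, and the parallelogram law gives $\|b_1+b_2\|_2^2=O(c)$.

On $\mathcal W$ we have $-1\le\ip{b_1}{x}\le1+\ip{b_1+b_2}{x}$, and so $|\ip{b_1}{x}|\le1+|\ip{b_1+b_2}{x}|$. Taking $L^4$ norms under $D_+$ yields
\[
(1-O(c))\,(3-c)^{1/4}\le1+O(\sqrt c).
\]
This is false when $c$ is small enough.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:occam}]
Suppose that such an algorithm exists, and put $\ell=d\cdot2^{(\log d)^{1-\nu}}$. We turn it into a learner by Occam's razor~\cite{BEHW87}: draw $m$ examples and return the circuit that the algorithm finds.

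There are at most $2^{\ell+1}$ possible descriptions. A fixed circuit with error above $1/4$ is consistent with $m$ examples with probability at most $(3/4)^m$. So for some $m=O(\ell)$, the returned circuit has error at most $1/4$ with high probability. For large $d$ we have $m\le d\cdot2^{(\log d)^{1-\nu/2}}$. This contradicts Theorem~\ref{thm:lwe} applied with $\nu/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS26} J.~Alman, S.~Patel, and R.~A. Servedio. Learning functions of halfspaces. In \emph{STOC}, 2026. arXiv:2603.08700.

\bibitem{Bau90} E.~B. Baum. On learning a union of half spaces. \emph{Journal of Complexity}, 6(1), 1990.

\bibitem{Blo70} B.~H. Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Communications of the ACM}, 13(7), 1970.

\bibitem{BR92} A.~Blum and R.~L. Rivest. Training a 3-node neural network is NP-complete. \emph{Neural Networks}, 5(1), 1992.

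\bibitem{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Occam's razor. \emph{Information Processing Letters}, 24(6), 1987.

\bibitem{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{Journal of the ACM}, 36(4), 1989.

\bibitem{BLPRS13} Z.~Brakerski, A.~Langlois, C.~Peikert, O.~Regev, and D.~Stehl\'e. Classical hardness of learning with errors. In \emph{STOC}, 2013.

\bibitem{Dan16} A.~Daniely. Complexity theoretic limitations on learning halfspaces. In \emph{STOC}, 2016.

\bibitem{DLS13} A.~Daniely, N.~Linial, and S.~Shalev-Shwartz. More data speeds up training time in learning halfspaces over sparse vectors. In \emph{NIPS}, 2013.

\bibitem{DLS14} A.~Daniely, N.~Linial, and S.~Shalev-Shwartz. From average case complexity to improper learning complexity. In \emph{STOC}, 2014.

\bibitem{DV21} A.~Daniely and G.~Vardi. From local pseudorandom generators to hardness of learning. In \emph{COLT}, 2021.

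\bibitem{DDW21} D.~Davis, M.~D\'iaz, and K.~Wang. Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602, 2021.

\bibitem{DGR99} S.~E. Decatur, O.~Goldreich, and D.~Ron. Computational sample complexity. \emph{SIAM Journal on Computing}, 29(3), 1999.

\bibitem{DK22} I.~Diakonikolas and D.~M. Kane. Non-Gaussian component analysis via lattice basis reduction. In \emph{COLT}, 2022.

\bibitem{DKMR22} I.~Diakonikolas, D.~M. Kane, P.~Manurangsi, and L.~Ren. Cryptographic hardness of learning halfspaces with Massart noise. In \emph{NeurIPS}, 2022.

\bibitem{DKS17} I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.

\bibitem{DMRT25} I.~Diakonikolas, M.~Ma, L.~Ren, and C.~Tzamos. Learning intersections of two margin halfspaces under factorizable distributions. In \emph{COLT}, 2025. arXiv:2511.09832.

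\bibitem{FGRVX17} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~S. Vempala, and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{Journal of the ACM}, 64(2), 2017.

\bibitem{Kea98} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{Journal of the ACM}, 45(6), 1998.

\bibitem{KS11} S.~Khot and R.~Saket. On the hardness of learning intersections of two halfspaces. \emph{Journal of Computer and System Sciences}, 77(1), 2011.

\bibitem{KF15} P.~Kirchner and P.-A. Fouque. An improved BKW algorithm for LWE with applications to cryptography and lattices. In \emph{CRYPTO}, 2015.

\bibitem{KS08} A.~R. Klivans and R.~A. Servedio. Learning intersections of halfspaces with a margin. \emph{Journal of Computer and System Sciences}, 74(1), 2008.

\bibitem{KSh09} A.~R. Klivans and A.~A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. \emph{Journal of Computer and System Sciences}, 75(1), 2009.

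\bibitem{Lu26} S.~Lu. Learning intersections of two halfspaces. arXiv:2612.19653, 2026.

\bibitem{MW21} C.~Mao and A.~S. Wein. Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081, 2021.

\bibitem{Mic18} D.~Micciancio. On the hardness of learning with errors with binary secrets. \emph{Theory of Computing}, 14(13), 2018.

\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Reg09} O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{Journal of the ACM}, 56(6), 2009.

\bibitem{Ser00} R.~A. Servedio. Computational sample complexity and attribute-efficient learning. \emph{Journal of Computer and System Sciences}, 60(1), 2000.

\bibitem{She13} A.~A. Sherstov. Optimal bounds for sign-representing the intersection of two halfspaces by polynomials. \emph{Combinatorica}, 33(1), 2013.

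\bibitem{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{Tie23} S.~Tiegel. Hardness of agnostically learning halfspaces from worst-case lattice problems. In \emph{COLT}, 2023.

\bibitem{Tie24} S.~Tiegel. Improved hardness results for learning intersections of halfspaces. In \emph{COLT}, 2024. arXiv:2402.15995.

\bibitem{Val84} L.~G. Valiant. A theory of the learnable. \emph{Communications of the ACM}, 27(11), 1984.

\bibitem{ZSWB22} I.~Zadik, M.~J. Song, A.~S. Wein, and J.~Bruna. Lattice-based methods surpass sum-of-squares in clustering. In \emph{COLT}, 2022.

\end{thebibliography}

\end{document}
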